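# Total positivity of the Stirling–Whitney–Riordan triangle by one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that every minor of the Stirling–Whitney–Riordan triangle is a polynomial with nonnegative coefficients in its five parameters. We prove this by one short induction, using only the defining properties of a determinant. The proof needs no production matrices, lattice paths or Cauchy–Binet formula, and it does not use the total positivity of any other matrix. We then deduce Zhu's continued fraction and Hankel positivity theorem without addition formulas or positivity criteria for tridiagonal matrices.

## 1. The theorem and its earlier proofs

Let $a_1,a_2,b_1,b_2,\lambda$ be indeterminates. The *Stirling–Whitney–Riordan triangle* $T=(T_{n,k})_{n,k\ge0}$ is defined by $T_{0,0}=1$, by $T_{n,k}=0$ unless $0\le k\le n$, and for $n\ge1$ by

$$
\begin{aligned}
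T_{n,k}={}&(b_1k+b_2)\,T_{n-1,k-1}+\bigl[(2\lambda b_1+a_1)k+a_2+\lambda(b_1+b_2)\bigr]T_{n-1,k}\\
&+\lambda(a_1+\lambda b_1)(k+1)\,T_{n-1,k+1}.
\end{aligned}\tag{1}
$$

Its row polynomials are $T_n(q)=\sum_kT_{n,k}q^k$. Call a polynomial *nonnegative* if all its coefficients are nonnegative. Call a matrix *totally positive* (TP) if all its minors are nonnegative in this sense.

**Theorem 1** (Zhu [Z1, Theorem 2.1]). *The matrix $T$ is totally positive in $(a_1,a_2,b_1,b_2,\lambda)$.*

### Earlier proofs

Zhu's original proof uses the production-matrix theorem, which reduces the problem to total positivity of the tridiagonal matrix of coefficients in (1). He rescales that matrix and applies a dominance criterion from [Z2]. The criterion in turn rests on a reduction to contiguous principal minors, a bidiagonal factorization and a perturbation lemma.

The shortest route I know in the literature starts from the fact that $T_n(q)$ depends on $q$ and $\lambda$ only through $q+\lambda$. This *shift property* appears in [Z1, §§4, 6] and in [LP, Lemma 3.2]. It gives a factorization

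$$T=AB_\lambda,\qquad A=T|_{\lambda=0},\qquad B_\lambda=\Bigl(\tbinom nk\lambda^{n-k}\Bigr),$$

to which the argument of [Z3, §§2–3] applies. That argument has four further inputs:

1. Nonnegative bidiagonal matrices are TP.
2. A TP production matrix has a TP output matrix [PSZ]. This handles $A$, for which one may instead use nonintersecting paths [B].
3. The Pascal matrix $B_\lambda$ is TP.
4. Products of TP matrices are TP, by Cauchy–Binet.

### What is new

The theorem is Zhu's, and the contribution here is the proof in Section 2. It keeps the shift property and dispenses with all four other inputs.

The difficulty in (1) is that it moves column indices both left and right. Adjacent columns of a minor can therefore cross and produce minus signs. We replace (1) by two rules, each of which moves indices by at most one step in a single direction. Columns can then collide but never cross, so no minus sign appears.

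Differentiating minors is a classical device in the theory of totally positive flows, going back to Loewner [L] and Schwarz [Sc]. See also Karp [K] for the link between translation of polynomials and total positivity. Here the device is applied to individual coefficients.

Section 2 is the complete proof of Theorem 1. Section 3 shows that it also simplifies the principal result of [Z1, §5]. Section 4 gives short derivations of the remaining results of [Z1] by standard methods.

## 2. Proof of Theorem 1

**Two rules.** Put $p=q+\lambda$. Since

$$p(a_1+b_1p)=b_1q^2+(2\lambda b_1+a_1)q+\lambda(a_1+\lambda b_1),$$

recurrence (1) is the coefficient of $q^k$ in

$$T_n(q)=\bigl(a_2+(b_1+b_2)p\bigr)T_{n-1}(q)+p(a_1+b_1p)\,T_{n-1}'(q).\tag{2}$$

As $T_0=1$, each $T_n(q)$ depends on $q$ and $\lambda$ only through $p$. Thus $\partial_\lambda T_n=\partial_qT_n$, which is the first rule below. The second is (1) at $\lambda=0$.

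$$\partial_\lambda T_{n,k}=(k+1)\,T_{n,k+1},\tag{R}$$

$$T_{n,k}=(a_1k+a_2)\,T_{n-1,k}+(b_1k+b_2)\,T_{n-1,k-1}\qquad(\lambda=0,\ n\ge1).\tag{L}$$

**Columns do not cross.** Consider a minor

$$M=\det(T_{n_i,k_j})_{i,j=1}^d,\qquad n_1<\dots<n_d,\quad k_1<\dots<k_d.$$

If we raise one $k_j$ by $1$, or lower any subset of the $k_j$ by $1$, the column indices remain weakly increasing. So the new determinant either is again a minor of $T$, or vanishes because it has a repeated column or the zero column $k=-1$.

**The induction.** We show that the coefficient $[\lambda^m]M$ is a nonnegative polynomial in $a_1,a_2,b_1,b_2$, by induction on $m+\sum_i(n_i+1)$. The empty minor is $1$, so let $d\ge1$.

* **Case $m\ge1$.** Differentiate $M$ one column at a time. By (R),
$$m\,[\lambda^m]M=\sum_{j=1}^d(k_j+1)\,[\lambda^{m-1}]M_j,$$
where $M_j$ is $M$ with $k_j$ raised by $1$. Each $M_j$ is zero or a minor on the same rows.

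* **Case $m=0$, $n_1\ge1$.** Set $\lambda=0$ and expand every column by (L). This writes $[\lambda^0]M$ as a combination, with nonnegative coefficients, of terms $[\lambda^0]M'$. Each $M'$ is zero or a minor on the rows $n_1-1,\dots,n_d-1$.

* **Case $m=0$, $n_1=0$.** Row $0$ of $T$ is $(1,0,0,\dots)$. So $M$ is zero or equals the minor obtained by deleting its first row and column.

In each case the induction hypothesis applies to every nonzero term. ∎

**Remark.** The induction uses only that row $0$ is $(1,0,0,\dots)$ and that the multipliers in (R) and (L) are nonnegative and independent of $n$ and $\lambda$. Their values play no role.

## 3. The continued fraction and Hankel positivity

From now on write

$$\beta_k=b_1k+b_2,\qquad w(p)=p(a_1+b_1p),$$
$$s_k=a_1k+a_2+\bigl(b_1(2k+1)+b_2\bigr)p,\qquad r_k=k\beta_k\,w(p).$$

For a sequence $f$, let $(\mathcal Lf)_n=f_{n-1}f_{n+1}-f_n^2$. The sequence is *3-log-convex* if all terms of $\mathcal Lf$, $\mathcal L^2f$ and $\mathcal L^3f$ are nonnegative. A *Stieltjes moment sequence* is the moment sequence of a nonnegative measure on $[0,\infty)$.

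**Theorem 2** (Zhu [Z1, Theorem 5.5]).

1. *We have*
$$\sum_{n\ge0}T_n(q)t^n=\cfrac1{1-s_0t-\cfrac{r_1t^2}{1-s_1t-\cfrac{r_2t^2}{1-\cdots}}}.$$
2. *The Hankel matrix $(T_{i+j}(q))$ is TP, and $(T_n(q))$ is 3-log-convex, in $(a_1,a_2,b_1,b_2,\lambda,q)$.*
3. *Let the parameters be nonnegative reals. If $(x_n)$ and $(y_n)$ are Stieltjes moment sequences, so is $z_n=\sum_kT_{n,k}x_ky_{n-k}$.*
4. *With $Q_0=1$, $Q_1=s_0$ and $Q_{n+1}=s_nQ_n-r_nQ_{n-1}$,*
$$\det\bigl(T_{i+j}(q)\bigr)_{0\le i,j<n}=\prod_{k=1}^{n-1}r_k^{\,n-k},\qquad 
\det\bigl(T_{i+j+1}(q)\bigr)_{0\le i,j<n}=Q_n\prod_{k=1}^{n-1}r_k^{\,n-k}.$$

Zhu solves a partial differential equation for the exponential generating function, derives a Stieltjes–Rogers addition formula from it, and applies a tridiagonal positivity criterion. We need none of these three steps. The remaining deductions are known, and we prove them in full. The factorization (4) below goes back to Stieltjes [St], the 3-log-convexity identities are in [Z2], and the passage from part 2 to part 3 is due to Wang and Zhu [WZ].

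*Proof.* By the shift property, $T_n(q)$ arises from $h_n:=T_{n,0}$ by the substitution $\lambda\mapsto q+\lambda$, which preserves nonnegativity. So in parts 1, 2 and 4 we may take $q=0$ and $p=\lambda$.

Define a unit lower triangular matrix $U$ by $U_{0,k}=\delta_{0k}$, $U_{n,-1}=0$ and

$$U_{n,k}=U_{n-1,k-1}+s_kU_{n-1,k}+r_{k+1}U_{n-1,k+1}.\tag{3}$$

Multiplying (3) by $\beta_1\cdots\beta_k$ gives (1). Hence $T_{n,k}=\beta_1\cdots\beta_k\,U_{n,k}$, and in particular $U_{n,0}=h_n$. Rules (R) and (L) become

$$\partial_\lambda U_{n,k}=(k+1)\beta_{k+1}U_{n,k+1},$$
$$U_{n,k}=(a_1k+a_2)U_{n-1,k}+U_{n-1,k-1}\qquad(\lambda=0,\ n\ge1).$$

By the Remark, $U$ is TP.

**Part 1.** Let $u_k=\sum_nU_{n,k}t^n=t^k+\cdots$. Put $f_0=u_0$ and $f_k=u_k/(tu_{k-1})$ for $k\ge1$. Then (3) says

$$f_k=\frac1{1-s_kt-r_{k+1}t^2f_{k+1}}\qquad(k\ge0).$$

Iterating gives the continued fraction.

**Parts 2 and 4.** Let $J$ be tridiagonal with $J_{k,k+1}=1$, $J_{k,k}=s_k$ and $J_{k+1,k}=r_{k+1}$. Row $n$ of $U$ is $eJ^n$, where $e=(1,0,0,\dots)$.

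Let $W=\operatorname{diag}(1,r_1,r_1r_2,\dots)$. Then $JW=WJ^{\mathsf T}$, so

$$eJ^iW(eJ^j)^{\mathsf T}=eJ^{i+j}We^{\mathsf T}=h_{i+j}.$$

Therefore

$$(h_{i+j})=UWU^{\mathsf T},\qquad (h_{i+j+1})=UJWU^{\mathsf T}.\tag{4}$$

Since $U$ is TP and $W$ is diagonal and nonnegative, $(h_{i+j})$ is TP by Cauchy–Binet. Taking leading $n\times n$ minors in (4) gives part 4, because $U$ is unit lower triangular and the leading $n\times n$ minor of $J$ is $Q_n$.

For 3-log-convexity, put $\Delta_0=1$ and

$$\Delta_d(n)=\det(h_{n-d+1+i+j})_{0\le i,j<d}\qquad(n\ge d-1).$$

These are Hankel minors, so they are nonnegative. The Desnanot–Jacobi identity reads $\mathcal L\Delta_d=\Delta_{d-1}\Delta_{d+1}$. Also, for any sequences $f$ and $g$,

$$\mathcal L(fg)_n=f_{n-1}f_{n+1}(\mathcal Lg)_n+g_n^2(\mathcal Lf)_n.$$

Since $\Delta_1=h$, we get $\mathcal Lh=\Delta_2$, $\mathcal L^2h=h\Delta_3$ and

$$(\mathcal L^3h)_n=\Delta_2(n)\bigl(h_{n-1}h_{n+1}\Delta_4(n)+\Delta_3(n)^2\bigr).$$

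All three are nonnegative.

**Part 3.** We use Stieltjes' theorem [ST]: a real sequence $(z_n)$ is a Stieltjes moment sequence if and only if $(z_{i+j})$ and $(z_{i+j+1})$ are positive semidefinite.

Let $g_n(u,v)=\sum_kT_{n,k}u^kv^{n-k}$, which equals $v^nT_n(u/v)$ for $v>0$. For $u\ge0$ and $v>0$, part 2 shows that the symmetric matrices $(g_{i+j})$ and $(g_{i+j+1})$ have nonnegative principal minors. So they are positive semidefinite, and by continuity this also holds at $v=0$.

If $\mu$ and $\nu$ represent $(x_n)$ and $(y_n)$, then $z_n=\iint g_n(u,v)\,d\mu(u)\,d\nu(v)$. Integration preserves positive semidefiniteness. ∎

## 4. The remaining results of Zhu's paper

Write $T_n(q)=P_n(p)$, so that (2) reads

$$P_{n+1}=(a_2+\beta_1p)P_n+wP_n'.\tag{5}$$

### Generating function and explicit formula ([Z1, Theorem 4.1])

Let $A_{n,i}=[p^i]P_n=T_{n,i}|_{\lambda=0}$ and $F_i(t)=\sum_nA_{n,i}t^n/n!$. Rule (L) says

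$$F_i'=(a_1i+a_2)F_i+\beta_iF_{i-1},\qquad F_i(0)=\delta_{i0},\qquad F_{-1}=0.$$

Put $\varphi=(e^{a_1t}-1)/a_1$, read as $t$ if $a_1=0$. Since $\varphi'=1+a_1\varphi$, the solution is $F_i=\beta_1\cdots\beta_i\,e^{a_2t}\varphi^i/i!$. Summing against $p^i$ by the binomial series gives

$$\sum_nT_n(q)\frac{t^n}{n!}=e^{a_2t}\,(1-b_1p\varphi)^{-1-b_2/b_1},$$

read as $e^{a_2t+b_2p\varphi}$ if $b_1=0$. Extracting coefficients gives

$$T_{n,k}=\sum_{i\ge k}\binom ik\lambda^{i-k}A_{n,i},\qquad 
A_{n,i}=\frac{\beta_1\cdots\beta_i}{a_1^i\,i!}\sum_{j=0}^i(-1)^{i-j}\binom ij(a_2+a_1j)^n.$$

For $a_1=0$ the last formula becomes $A_{n,i}=\beta_1\cdots\beta_i\binom ni a_2^{n-i}$.

### Zeros ([Z1, Theorem 3.2])

**Proposition 3.** *Let the parameters be nonnegative reals with $a_1(b_1+b_2)>a_2b_1$. Put $\ell=-a_1/b_1$, or $\ell=-\infty$ if $b_1=0$. For $n\ge1$, the polynomial $P_n$ has $n$ simple zeros in $(\ell,0]$, weakly interlaced by those of $P_{n-1}$. Moreover, $P_{n+1}P_{n-1}-P_n^2$ has no zero with $\operatorname{Re}p>0$.*

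Since $P_n(0)=a_2^n$, the endpoint $0$ is a zero exactly when $a_2=0$. The open interval stated in [Z1] needs this small correction, as the Bell polynomials show. Log-concavity of the rows follows from the proposition by Newton's inequalities.

*Proof.* The hypothesis gives $a_1,\beta_1>0$ and $\delta:=\beta_1-a_2b_1/a_1>0$. By (5), $P_n$ has degree $n$, with leading coefficient $\beta_1\cdots\beta_n$. The zero $-a_2/\beta_1$ of $P_1$ lies in $(\ell,0]$.

Suppose $n\ge1$ and $P_n$ has simple zeros $\xi_1,\dots,\xi_n\in(\ell,0]$. By (5),

$$\frac{P_{n+1}}{wP_n}=\frac{a_2/a_1}{p}+\frac{\delta}{a_1+b_1p}+\sum_i\frac1{p-\xi_i}.$$

The right side is positive as $p\downarrow\ell$. It has a simple pole with positive residue at every point of the set $Z=\{0,\xi_1,\dots,\xi_n\}$. So it vanishes in each of the $|Z|$ intervals that make up $(\ell,0)\setminus Z$.

If $a_2>0$, this gives $n+1$ zeros of $P_{n+1}$. If $a_2=0$, it gives $n$ zeros, and $0$ is one more. This proves simplicity and interlacing.

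For the last claim, let $\eta_1,\dots,\eta_{n-1}$ be the zeros of $P_{n-1}$. By (5),

$$P_{n+1}P_{n-1}-P_n^2=wP_{n-1}^2\Bigl(\frac{P_n}{P_{n-1}}\Bigr)'
=wP_{n-1}^2\Bigl(\beta_n+\sum_i\frac{-w(\eta_i)}{(p-\eta_i)^2}\Bigr).$$

Here $-w(\eta_i)\ge0$. Suppose $\operatorname{Re}p>0$, so that $wP_{n-1}^2\ne0$. If $p$ is real, or if all $w(\eta_i)$ vanish, the last factor is positive. Otherwise its imaginary part is nonzero, because each $(p-\eta_i)^{-2}$ has imaginary part of sign opposite to $\operatorname{Im}p$. ∎

Finally, $T_{n,0}=P_n(\lambda)$. So the results on the first column [Z1, Theorem 6.1] are the case $p=\lambda$ of those above, with the hypothesis of Proposition 3 for the statements about zeros.

## References

[B] F. Brenti, Combinatorics and total positivity, *J. Combin. Theory Ser. A* 71 (1995).

[K] S. N. Karp, Wronskians, total positivity, and real Schubert calculus, arXiv:2110.02301.

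[L] C. Loewner, On totally positive matrices, *Math. Z.* 63 (1955).

[LP] Y. Liu and Y. Pei, Preservations of log-convexity on linear transformations, arXiv:2612.15581.

[PSZ] M. Pétréolle, A. D. Sokal and B.-X. Zhu, Lattice paths and branched continued fractions: An infinite sequence of generalizations of the Stieltjes–Rogers and Thron–Rogers polynomials, with coefficientwise Hankel-total positivity, arXiv:1807.03271.

[Sc] B. Schwarz, Totally positive differential systems, *Pacific J. Math.* 32 (1970).

[ST] J. A. Shohat and J. D. Tamarkin, *The Problem of Moments*, American Mathematical Society, 1943.

[St] T. J. Stieltjes, Sur la réduction en fraction continue d'une série procédant suivant les puissances descendantes d'une variable, *Ann. Fac. Sci. Toulouse* 3 (1889).

[WZ] Y. Wang and B.-X. Zhu, Log-convex and Stieltjes moment sequences, *Adv. in Appl. Math.* 81 (2016).

[Z1] B.-X. Zhu, On a Stirling–Whitney–Riordan triangle, arXiv:2008.04120.

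[Z2] B.-X. Zhu, Stieltjes moment properties and continued fractions from combinatorial triangles, arXiv:2007.14924.

[Z3] B.-X. Zhu, Coefficientwise Hankel-total positivity of the row-generating polynomials for the output matrices of certain production matrices, arXiv:2202.03793.
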